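\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Bogolubov's chain closed by inequalities: uniform bounds on corrections
to the Hartree--Fock approximation across the relativistic phase transition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\parbox[c]{140mm}{\small
Corrections to the Hartree--Fock description of the thermal $O(N)$ model are
bounded without truncating Bogolubov's chain. The model has a lattice cutoff
and an arbitrary fixed coupling. We prove that the exact order parameter
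$v^2/N$ differs from its large--$N$ value by at most $C\ln^3N/N$. The bound is
uniform in mass and temperature, and holds through the thermal transition and
at the zero--temperature critical point. The Hartree--Fock approximation
predicts a jump of $v^2/N$ of order $N^{-2/3}$, so for large $N$ that jump is
absent from the full theory. The Kirzhnits--Linde law follows with a controlled
remainder. The main tool is a localization inequality for the exact
self--energy, obtained from Ward identities for field--dependent rotations.}
\end{center}

\section{Introduction.}
Symmetry restoration in a hot scalar theory was predicted by Kirzhnits and
Linde \cite{KL} and worked out by Dolan and Jackiw \cite{DJ} and Weinberg
\cite{W}. For a large number $N$ of fields the prediction is
$v^2(T)=v^2(0)-NT^2/12$. Self--consistent schemes such as \cite{CJT} are used
to carry these calculations up to the transition.

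Vereshkov, Lalakulich and Kartavtsev \cite{VLK} obtained the Hartree--Fock
approximation (HFA) of the $O(N)$ model as the first truncation of Bogolubov's
chain. They found a weak first--order transition and computed the first
correction to the HFA. This correction is small except near the transition,
where their expression for it diverges. Bordag and Skalozub \cite{BS} found
that the jump of $v/\sqrt N$ in this approximation is of order $N^{-1/3}$, and
argued from a further resummation that the jump survives. Other truncations
\cite{ABW,MRS} give a continuous transition, as universality suggests. None of
these calculations bounds the terms it neglects.

Rigorous results concern mostly spins of fixed length. Shcherbina \cite{Sh}
proved convergence of free energies and correlations to those of the spherical
model; see also \cite{AK}. Kupiainen \cite{Ku} justified the $1/N$ expansion
above the limiting critical temperature. For the quartic quantum model it was
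justified in finite volume \cite{AVZ}. The closest result known to us is that
of Jiang, Hou and Li \cite{JHL}. For spins of fixed length they obtain an error
$O(1/N)$ for the free energy, and $O(N^{-1/2})$ for local distributions
uniformly up to the limiting critical temperature. At a fixed distance below
it they improve the latter to $(\ln N/N)^{3/4}$ in three dimensions. These
estimates do not resolve the scale $N^{-2/3}$ at the transition.

Here we prove, for the model of \cite{VLK} with a lattice cutoff, that
\[
\Bigl|\frac{v^2}{N}-\Bigl(\frac{\mu^2}{4\la}-I_T\Bigr)_+\Bigr|
\le C\,\frac{\ln^3N}{N},
\]
where $I_T$ is the massless one--loop integral. No neighbourhood of the
transition is excluded. Up to the logarithms, the error has the order of the
first formal $1/N$ correction.

We use Gaussian domination \cite{FSS}, the chessboard estimate \cite{FILS} and
the classical Bogolubov inequality in the manner of Mermin \cite{Me}. The idea
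of combining a Ward identity with positivity of the deficit in the infrared
bound also appears in \cite{JHL}. The new steps are Lemma~\ref{loc}, which is
modelled on the IMS localization formula \cite{CFKS}, its iteration over
scales, and the improved Bogolubov inequality (\ref{zeta2}).

Section~\ref{model} defines the model. Section~\ref{chain} collects exact
consequences of the first equations of the chain. Section~\ref{HF} finds the
size of the Hartree--Fock jump. The theorem is stated and proved in
Section~\ref{corr}.

\section{Lattice action and equations of motion.\label{model}}
The lattice spacing is one. Let
$\Lambda=(\mathbb Z/n)\times(\mathbb Z/L)^3$, where $L$ is even and $n$ is
even or equal to $1$. The temperature is $T=1/n$, and $T=0$ means $n=L$. Put
$(f,g)=\sum_xf(x)g(x)$ and $\|f\|^2=(f,f)$. Let $A$ be minus the lattice
Laplacian. Its symbol is $A(k)=\sum_{j=0}^3A_j(k)\le16$, with
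$A_j=2-2\cos k_j$. Expectations are taken with the weight $e^{-S}/Z$, where
\begin{equation}
S=\frac12\sum_{a=1}^N(\phi_a,A\phi_a)
+\frac{\la}{N}\sum_x\bigl(|\phi(x)|^2-Nr\bigr)^2-H\sum_x\phi_N(x),
\qquad r=\frac{\mu^2}{4\la},\quad H>0 .
\end{equation}
Write $\vp=\phi_N$, and $\chi_a=\phi_a$ for $a\le\nu\equiv N-1$. Then
\[
\frac{\partial S}{\partial\phi_a}=A\phi_a+U\phi_a-H\delta_{aN},\qquad
U(x)=4\la\Bigl(\frac{|\phi(x)|^2}{N}-r\Bigr).
\]
For a polynomial vector field $X$ on field space put
$Y=X\cdot\nabla S-\operatorname{div}X$. Integration by parts and the Schwarz
inequality give, for any polynomial $F$,
\begin{equation}
\av{YF}=\av{X\cdot\nabla F},\qquad
\av{X\cdot\nabla F}^2\le\av{F^2}\av{Y^2},\qquad
\av{Y^2}=\av{X\cdot\nabla Y}.\label{ibp}
\end{equation}
The first relation generates the whole Euclidean chain. The second is
Bogolubov's inequality.

\paragraph{Order parameter and limits.}
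The pressure $P(H)=\lim_L|\Lambda|^{-1}\ln Z$ is convex, and we define
\[
v=P'(0+),\qquad M^2=v^2/N .
\]
Let $\bar\phi$ be the average of $\phi$ over $\Lambda$. If $P$ is
differentiable at $H$, then $O(N)$ invariance and the exponential Chebyshev
inequality give $\bar\phi\to P'(H)e_N$ in every $L^p$. We can therefore fix a
sequence $H\to0$, $L\to\infty$ along which $\bar\phi\to ve_N$ in every $L^p$.
We work along this sequence at fixed $N,T,r$, and pass to a subsequence on
which the scalar quantities below converge. \emph{Terms that vanish in this
limit are not written.}

We fix $\la>0$ and $r_+>0$, and assume that $r\le r_+$ and $N\ge N_0$. The
constants $C$ and $N_0$, and those implied by $\lesssim$, depend only on $\la$
and $r_+$.

\paragraph{Free integrals.}
Let $\int_k=|\Lambda|^{-1}\sum_{k\ne0}$, $I(m^2)=\int_k(A+m^2)^{-1}$ and
$I=I_T=I(0)$. Distances in $x$ and $k$ are measured in the maximum norm. For
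$R\ge1$ put
\[
V_R=R^3\min(R,n),\qquad c_R=V_R/R^2 .
\]
Thus $V_R$ is the order of the volume of a cube of radius $R$, and
$2c_R\le c_{2R}\le4c_R$. Counting modes in dyadic shells gives
$1/16\le I\lesssim1$ and, for $0<\kappa\lesssim1$,
\begin{equation}
\int_{|k|\le1/R}\frac1A\lesssim\frac1{c_R},\qquad
\frac{I-I(\kappa^2)}{\kappa^2}=\int_k\frac1{A(A+\kappa^2)}
\lesssim\frac T\kappa+\ln\Bigl(2+\frac1\kappa\Bigr)\lesssim\frac1\kappa .
\label{count}
\end{equation}

\section{First equations of the chain.\label{chain}}
\paragraph{Two--point functions and effective masses.}
Let $G(x-y)=\Cov(\vp(x),\vp(y))$ and $D(x-y)=\av{\chi_1(x)\chi_1(y)}$. The same
letters denote the convolution operators, and hats denote Fourier transforms.
As in \cite{VLK}, define
\begin{equation}
\begin{split}
m_1^2&=-\mu^2+\frac{4\la}{N}\bigl(3v^2+3G(0)+(N-1)D(0)\bigr),\\
m_2^2&=-\mu^2+\frac{4\la}{N}\bigl(v^2+G(0)+(N+1)D(0)\bigr).
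\end{split}\label{masses}
\end{equation}
Here $G$ and $D$ are the \emph{exact} functions. In finite volume, with
$\av\vp$ in place of $v$, these masses equal $\av{U+8\la\phi_a^2/N}$ for $a=N$
and $a=1$. Apply (\ref{ibp}) to the shift of one component by a plane wave,
taking for $F$ the corresponding centred mode. This gives $m_{1,2}^2>0$ and
\begin{equation}
\hat G\ge\frac1{A+m_1^2},\qquad \hat D\ge\frac1{A+m_2^2}.\label{CR}
\end{equation}

\paragraph{Reflection positivity.}
We quote two results. Put $(f,g)_*=\int_k\overline{\hat f}\,\hat g/A$ and
$\|f\|_*^2=(f,f)_*$. Gaussian domination \cite{FSS} states that, for real
$f_a$,
\begin{equation}
\Bigl\langle\exp\sum_a(f_a,\phi_a-\bar\phi_a)\Bigr\rangle
\le\exp\frac12\sum_a\|f_a\|_*^2 .\label{GD}
\end{equation}
In particular $\hat G,\hat D\le1/A$ for $k\ne0$, and $G(0),D(0)\le I$.

The chessboard estimate \cite{FILS} states that, for site--dependent $r_x$,
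$Z(\{r_x\})\le\prod_xZ(r_x)^{1/|\Lambda|}$. Since
$\partial_r\ln Z=|\Lambda|N\av U/2$, it gives for $t_x\ge0$
\begin{equation}
\frac{Z(\{r-2t_x/N\})}{Z(r)}\le\exp\Bigl(-u_*\sum_xt_x\Bigr),\qquad
u_*=\inf_{r'\le r}\av U_{r'} .\label{chess}
\end{equation}

\paragraph{The exact gap equation.}
Define the transverse self--energy and two error terms by
\[
\Sigma=\frac1{\hat D}-A\ge0,\qquad
\Delta=\int_k\Bigl(\frac1A-\hat D\Bigr)=I-D(0),\qquad E=\Delta+m_2^2 .
\]
The second line of (\ref{masses}) becomes
\begin{equation}
M^2=r-I+\Delta+\frac{m_2^2}{4\la}-\frac{G(0)+D(0)}{N}.\label{gap}
\end{equation}
Hence
\begin{equation}
r-(1+2/N)I\le M^2\le r-I+CE .\label{sandwich}
\end{equation}
The left inequality is the infrared bound of \cite{FSS}. Our task is to
bound $E$. We write
\[
Q(f,g)=\frac1\nu\sum_a(f,\chi_a)(g,\chi_a),\qquad Q_x=Q(1_x,1_x),
\]
where $1_x$ is the indicator of the site $x$.

\begin{lemma}\label{virial}
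If $\Delta\le I/2$, then $M\lesssim1$ and $E\lesssim\Delta+1/N$.
\end{lemma}
\begin{proof}
Shift $\chi_a(x)$ in (\ref{ibp}), take $F=\chi_a(x)$ and average over $a$.
This gives $\av{U(x)Q_x}=\int_k(1-A\hat D)\le16\Delta$. By (\ref{GD}),
$\Var\vp^2\lesssim1+v^2$. Therefore
\[
\Cov(U,Q_x)=\frac{4\la}{N}\bigl[\nu\Var Q_x+\Cov(\vp^2,Q_x)\bigr]
\ge-\frac{\la\Var\vp^2}{N\nu}\ge-C\,\frac{1+M^2}{N}.
\]
Since $\av{Q_x}=D(0)\ge1/32$ and $m_2^2=\av U+8\la D(0)/N$, we obtain
$m_2^2\lesssim\Delta+(1+M^2)/N$. Now (\ref{gap}) gives $M\lesssim1$.
\end{proof}

\paragraph{Fluctuations of bilinear observables.}
Put
\[
\ve=20\sqrt{\frac{\ln N}{N}},\qquad\eta=\ve+E,\qquad
\Theta(f,g)=(1+\ve)(f,g)_*-Q(f,g),\qquad\Theta_x=\Theta(1_x,1_x).
\]
All test functions below have bounded $\hat f(0)$. We may therefore replace
$\chi$ by $\chi-\bar\chi$ in $Q$ and $\Theta$, because $\bar\chi\to0$ in every
$L^p$. By (\ref{GD}), each moment of $Q(f,f)/\|f\|_*^2$ is bounded.

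\begin{lemma}\label{theta}
{\rm(i)} On any given real space of test functions of dimension at most two,
$\Theta$ is positive semidefinite outside an event of probability $N^{-10}$.
{\rm(ii)} If $M\lesssim1$, then $\Theta_x\le C\eta$ outside an event of
probability $CN^{-10}$.
\end{lemma}
\begin{proof}
(i) Let $\|f\|_*=1$. Integrate (\ref{GD}), with $f_a=\sqrt t\,y_af$, over a
standard Gaussian vector $y\in\mathbb R^\nu$. This gives
$\av{e^{t\nu Q(f,f)/2}}\le(1-t)^{-\nu/2}$ for $0<t<1$. Hence
$Q(f,f)>1+\ve/2$ has probability at most $e^{-\nu\ve^2/32}\le N^{-11}$. Apply
this to $N$ equally spaced directions in the plane. The largest eigenvalue of
$Q$ is then at most $(1+\ve/2)/\cos^2(\pi/N)\le1+\ve$.

(ii) If $\av U<0$ at some $r'\le r_+$, then
$\nu D(0)\le\av{|\phi|^2}<Nr_+$. In that case
$\av U=m_2^2-8\la D(0)/N\ge-C/N$. Thus $u_*\ge-C/N$, and (\ref{chess}) gives,
for $t\ge0$,
\[
\av{e^{-tU(x)}}=e^{4\la t^2/N}\,\frac{Z(r-2t1_x/N)}{Z(r)}
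\le e^{4\la t^2/N+Ct/N}.
\]
So $U(x)\ge-C\ve$ outside an event of probability $N^{-10}$. By (\ref{GD}),
the same is true of the inequality $\vp(x)^2/N\le(M+C\ve)^2$. When both hold,
(\ref{gap}) gives
\[
Q_x\ge\frac{|\chi(x)|^2}{N}=r+\frac{U(x)}{4\la}-\frac{\vp(x)^2}{N}
\ge r-M^2-C\ve\ge I-C\eta .\qedhere
\]
\end{proof}
By the Schwarz inequality, these exceptional events contribute at most
$CN^{-5}$ to the normalized expectations considered below.

\section{Hartree--Fock approximation.\label{HF}}
In this section only, $M$ and $m_{1,2}$ denote Hartree--Fock values. The HFA
replaces $G(0)$ and $D(0)$ in (\ref{masses}) by $I(m_1^2)$ and $I(m_2^2)$. In
the broken phase it also imposes $m_1^2=8\la M^2$. Let $r_1=(1+2/N)I$. This is
the point where the symmetric solution becomes massless, called $T_{c_1}$ in
\cite{VLK}. The equations become
\begin{align*}
m_2^2&=\frac{8\la}{N}\bigl[I(m_2^2)-I(m_1^2)\bigr],\\
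r-r_1&=M^2-\frac{m_2^2}{4\la}-\frac{N+1}{N}\bigl[I-I(m_2^2)\bigr]
-\frac{I-I(m_1^2)}{N}.
\end{align*}
For each $M>0$ the first equation has one root $m_2\in(0,m_1)$. The root is
continuous in $M$ and satisfies $m_2^2\lesssim M/N$.

Fix $T>0$. The static mode gives $I-I(m^2)=Tm/4\pi+O(m^2)$. Put $M=sN^{-1/3}$.
Then $N^{4/3}m_2^2\to(8\la)^{3/2}Ts/4\pi$, and
\[
N^{2/3}(r-r_1)=s^2-\gamma\sqrt s+o(1),\qquad
\gamma^{4/3}=\frac{\la T^2}{2\pi^2},
\]
uniformly for bounded $s$. For large $s$ the left side is positive. The limiting
function has its minimum at $s^{3/2}=\gamma/4$ and vanishes at
$s^{3/2}=\gamma$. Hence the largest broken solution satisfies
\begin{equation}
v_{\rm HF}^2\simeq\frac{\la T^2}{2\pi^2}\,N^{1/3}\qquad\mbox{at }r=r_1 .
\label{jump}
\end{equation}
As $r$ decreases, this solution disappears while $v_{\rm HF}^2$ is still
$4^{-4/3}$ times this value. The scaling agrees with \cite{BS}.

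For comparison with \cite{VLK}, take $I_T\approx I_0+T^2/12$. The relative
width of the coexistence region is then
$18\cdot4^{-4/3}(\la/2\pi^2)N^{-2/3}$. For $\la=0.01\cdot2\pi^2$ and $N=2,4,9$
this equals $0.018$, $0.011$, $0.007$. The values reported there are $0.021$,
$0.011$, $0.006$.

\section{Bounds on the corrections.\label{corr}}
\begin{theorem}
Fix $\la>0$ and $r_+>0$. There are constants $C,K,N_0$ such that the following
statements hold for all $N\ge N_0$, all $r\le r_+$ and all
$T\in\{0,1,\frac12,\frac14,\frac16,\dots\}$.

{\rm(a)} The order parameter satisfies
\[
-\frac{2I_T}{N}\le\frac{v^2}{N}-(r-I_T)_+\le C\,\frac{\ln^3N}{N}.
\]

{\rm(b)} If $v^2\ge K\ln N$, then each of the quantities
\[
m_2^2,\qquad\Bigl|m_1^2-\frac{8\la v^2}{N}\Bigr|,\qquad
\sup_x\Bigl|D(x)-\int_k\frac{e^{ikx}}{A(k)}\Bigr|
\]
is at most $C\min\{\ln^3N/N,\;1/v^2\}$.

{\rm(c)} If $r\le I_T-C\bigl(TN^{-1/2}+N^{-1}\ln N\bigr)$, then $v=0$.
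\end{theorem}

\paragraph{Plan of the proof.}
The lower bound in (a) follows from (\ref{sandwich}). The upper bound is
trivial if $v^2<K\ln N$. We therefore assume $v^2\ge K\ln N$, with $K\ge400$
large. In particular $M\ge\ve$. By (\ref{masses}),
\begin{equation}
m_1^2-8\la M^2=m_2^2+\frac{8\la}{N}\bigl(G(0)-D(0)\bigr),\label{m1}
\end{equation}
and the supremum in (b) equals $\Delta$. So (a) and (b) follow once we show
\begin{equation}
E\lesssim\min\{\ln^3N/N,\;1/v^2\}.\label{goal}
\end{equation}
We proceed in four steps.
\begin{enumerate}
\item A rotation about the condensate bounds $\Sigma$ at small momenta.
\item A rotation about a smeared transverse field compares $\Sigma$ at
neighbouring scales.
\item The comparison is summed over scales.
\item The bound of step 1 is improved by cancelling short--wave fluctuations.
\end{enumerate}
For a real function $f$ we use the antisymmetric operator $\cJ=fA-Af$ and the
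quadratic form
\begin{align*}
\cE_f(\psi)&=\sum_{x,j}\bigl(f(x+e_j)-f(x)\bigr)^2\psi(x)\psi(x+e_j)\\
&=(f\psi,Af\psi)-(f^2\psi,A\psi)=(\psi,\cJ f\psi)=-(f\psi,\cJ\psi).
\end{align*}

\paragraph{Step 1. Rotation about the condensate.}
Let $\cK$ be a real linear operator. Consider the vector field
$\delta\chi_a=f\vp$, $\delta\vp=-f\chi_a+\cK\chi_a$, for one index $a$. It has
zero divergence, and
\[
Y=(\vp,\cJ\chi_a)+H(f,\chi_a)+(\cK\chi_a,\partial S/\partial\vp).
\]
Take $F=(D^{-1}f,\chi_a)$ in (\ref{ibp}). In $\av{Y^2}$, evaluate the cross
term by applying the $\cK$ part of the vector field to the first two terms of
$Y$. The result is
\begin{equation}
\begin{split}
\av\vp^2(f,D^{-1}f)\le{}&\av{\cE_f(\vp)+\cE_f(\chi_a)}+H\av\vp\|f\|^2
+2\av{(\cK\chi_a,\cJ\chi_a)}\\
&+\bigl\langle(\cK\chi_a,(A+U+8\la\vp^2/N)\cK\chi_a)\bigr\rangle .
\end{split}\label{MW}
\end{equation}
First take $\cK=0$, and add the inequalities for $f=\cos px$ and $f=\sin px$.
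This gives $v^2\Sigma(p)\le\sum_jA_j(p)\bigl(G(e_j)+D(e_j)\bigr)\le2IA(p)$.

Let $\zeta$ be the least nonnegative number such that
$\Sigma(p)\le\zeta A(p)$, up to an additive error that vanishes uniformly in
$p$. We have shown that
\begin{equation}
\zeta\le2I/v^2 .\label{zeta1}
\end{equation}
Note that $1/A-\hat D\le\min(1/A,\Sigma/A^2)$, and that $1/A$ is uniformly
integrable by (\ref{count}). So $1/A-\hat D$ may be replaced by the upper bound
$\zeta/A$ in any integral with a bounded nonnegative weight. In particular
$\Delta\le\zeta I$.

Lemma~\ref{virial} now gives $M\lesssim1$ and $E\lesssim1/v^2$, which is half
of (\ref{goal}). It also follows that Lemma~\ref{theta}(ii) applies, and that
$\zeta,\eta\le1/2$.

\paragraph{Step 2. Rotation about a smeared field.}
Let $f_R(x)$ be proportional to $(1-|x|/R)_+$, with $\|f_R\|=1$. Its
translates $f^y$ satisfy $\sum_y(f^y)^2=1$, and
$\|\nabla f_R\|^2\lesssim R^{-2}$.

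\begin{lemma}\label{loc}
Let $w$ be real and supported in a cube of radius $2R$. Then
\[
\sum_y(f^yw,\Sigma f^yw)\le(1+C\eta c_R)\,(w,\Sigma w)
+C\eta\ve c_R\,(w,Aw).
\]
\end{lemma}
\begin{proof}
Put
\[
g=D^{-1}w,\qquad u_a=(g,\chi_a),\qquad W=\frac1\nu\sum_au_a\chi_a,\qquad
q=(g,W).
\]
Then $\av W=w$. Let $\rho=1-1/\nu$ and $\rho'=1-2/\nu$. For a real function
$f$ and a transverse index $a$, define the vector field $X^a$ by
\[
\delta\chi_b=f\bigl(\delta_{ab}W-\chi_au_b/\nu\bigr),\qquad\delta\vp=0 .
\]
It is orthogonal to $\phi(x)$ at every site, so the potential drops out of
$X^a\cdot\nabla S$. Its divergence is $-\rho(fg,\chi_a)$. Hence
\[
Y_a=(W,\cJ\chi_a)+\rho(fg,\chi_a).
\]
Let a bar denote the mean over $a$. Under $X^a$ we have
\[
\nu\,\delta W=(fg,W)\chi_a-(fg,\chi_a)W+u_afW-qf\chi_a,\qquad
\overline{\delta\chi_a}=\rho fW .
\]
Since $(\chi_a,\cJ\chi_a)=0$, it follows that
\[
\overline{X^a\cdot\nabla Y_a}=\rho'\cE_f(W)+\rho^2(f^2g,W)
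+\frac1\nu\,\overline{\bigl[q\,\cE_f(\chi_a)-(fg,\chi_a)(W,\cJ\chi_a)\bigr]}.
\]
By (\ref{ibp}), $\overline{\av{Y_a(\psi,\chi_a)}}=\rho(\psi,fw)$ for every
$\psi$. Use this with $\psi=fg$ in the last term, after writing
$(W,\cJ\chi_a)=Y_a-\rho(fg,\chi_a)$. Use it with $\psi=D^{-1}fw$ in the Schwarz
inequality. We obtain
\begin{equation}
\rho^2(fw,D^{-1}fw)\le\rho'\av{\cE_f(W)}+\rho\rho'(f^2g,w)
+\frac1\nu\bigl[\rho(fg,Dfg)+\av{q\,\cE_f(\chi_1)}\bigr].\label{ward}
\end{equation}

Sum (\ref{ward}) over those $f=f^y$ for which $f^yw\ne0$. There are at most
$CV_R$ of them, so $\sum_y\|\nabla f^y\|^2\lesssim c_R$. We have
$\sum_y((f^y)^2g,w)=(w,D^{-1}w)\ge0$, so the factor $\rho\rho'$ may be
increased to $\rho'$. Also
\[
\cE_f(w)+(f^2g,w)=(fw,Afw)+(f^2w,\Sigma w).
\]
The difference $\av{\cE_f(W)}-\cE_f(w)$ is at most
$\|\nabla f\|^2\sup_x\Var W(x)$. Since $\rho'\le\rho^2$, the terms $(fw,Afw)$
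can be dropped from both sides. This leaves
\begin{equation}
\begin{split}
\sum_y(f^yw,\Sigma f^yw)\le{}&(w,\Sigma w)+Cc_R\sup_x\Var W(x)\\
&+\frac CN\Bigl[c_R\|g\|_*^2+\sum_y(f^yg,Df^yg)\Bigr].
\end{split}\label{ims}
\end{equation}
The term containing $q=Q(g,g)$ was bounded here by the moment estimates that
follow from (\ref{GD}).

It remains to estimate the errors. We have $\hat g=(A+\Sigma)\hat w$ and
$\zeta\le1$. Therefore $\|g\|_*^2\lesssim(w,Aw)$ and
\[
\av{\Theta(g,g)}=\ve\|g\|_*^2+\int_k|\hat w|^2\,\frac{(A+\Sigma)\Sigma}{A}
\lesssim\ve(w,Aw)+(w,\Sigma w).
\]
The variable $W(x)=Q(1_x,g)$ differs from $-\Theta(1_x,g)$ by a constant.
Outside the exceptional events of Lemma~\ref{theta},
\[
\Theta(1_x,g)^2\le\Theta_x\,\Theta(g,g)\le C\eta\,\Theta(g,g).
\]
Hence
\[
\Var W(x)\lesssim\eta\bigl[\ve(w,Aw)+(w,\Sigma w)\bigr].
\]

Finally, extend the last sum in (\ref{ims}) to all $y$. It becomes
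\[
|\Lambda|^{-2}\sum_{k,p}|\hat g(k)|^2\,|\hat f_R(p)|^2\,\hat D(k+p).
\]
Use $|\hat g(k)|^2\lesssim A(k)|\hat w(k)|^2\,[A(k+p)+A(p)]$. For the first
term in the bracket, use $A\hat D\le1$ and $\|f_R\|=1$. For the second, use
$D(0)\lesssim1$ and
\[
A(p)|\hat f_R(p)|^2\le\sum_j\|\nabla_jf_R\|_{\ell^1}^2\lesssim c_R .
\]
The sum is therefore at most $Cc_R(w,Aw)$. Since $1/N\le\eta\ve$, the lemma
follows from (\ref{ims}).
\end{proof}

\paragraph{Step 3. Summation over scales.}
Put $R_j=2^j$, $c_j=c_{R_j}$ and $\theta_j=c_j/R_j^2=\min(1,n/R_j)$. Let $\ell$
be the largest index with $\eta c_\ell\le1$. Then $1/c_\ell\le4\eta$ and
$\ell+1\lesssim\ln N$.

Let the family ${\cal W}_\ell$ consist of the single function $f_{R_\ell}$. For
$j<\ell$, let ${\cal W}_j$ consist of all nonzero products $f_{R_j}^yw$ with
$w\in{\cal W}_{j+1}$, counted with multiplicity. Each member of ${\cal W}_j$ is
supported in a cube of radius $R_j$, and
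\[
\alpha_j(z)\equiv\sum_{w\in{\cal W}_j}\sum_xw(x)w(x+z)
=\prod_{i=j}^{\ell}\,\sum_xf_{R_i}(x)f_{R_i}(x+z).
\]
The $i$th factor lies in $[0,1]$ and is at least $1-C|z|^2/R_i^2$. So
$\alpha_j\ge0$, $\alpha_j(z)\ge1-C|z|^2/R_j^2$, and $\alpha_j(z)=0$ for
$|z|\ge2R_j$. It follows that
\[
\sum_{w\in{\cal W}_j}(w,Aw)\lesssim R_j^{-2},\qquad
\hat\alpha_j(k)\gtrsim V_{R_j}\quad\mbox{for }|k|\le\frac1{8R_j}.
\]
Moreover $\hat\alpha_j=\sum_w|\hat w|^2\ge0$ for all $k$, and
$\hat\alpha_0\equiv1$.

Define
\[
\sigma_j=\sum_{w\in{\cal W}_j}(w,\Sigma w)
=|\Lambda|^{-1}\sum_k\hat\alpha_j(k)\Sigma(k).
\]
Lemma~\ref{loc} and the definition of $\zeta$ give
\[
\sigma_j\le(1+C\eta c_j)\,\sigma_{j+1}+C\eta\ve\theta_j,\qquad
\sigma_\ell\lesssim\zeta R_\ell^{-2}.
\]
The product of the factors $1+C\eta c_j$ is bounded, because
$\eta\sum_{j\le\ell}c_j\le2$. As $\theta_j$ is nonincreasing, we get
\[
\frac{\sigma_j}{\theta_j}\lesssim\frac{\zeta}{R_\ell^2\theta_\ell}+\ell\eta\ve
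\lesssim\eta\,(\zeta+\ve\ln N),\qquad0\le j\le\ell .
\]

Now split the integral that defines $\Delta$. The region $|k|>1/8$ contributes
at most $C\sigma_0$. The shell $1/(16R_j)<|k|\le1/(8R_j)$ contributes at most
$CR_j^4\sigma_j/V_{R_j}=C\sigma_j/\theta_j$. By (\ref{count}), the remaining
region $|k|\le1/(8R_\ell)$ contributes at most $C\zeta/c_\ell$. With
Lemma~\ref{virial}, this gives
\[
E\lesssim(\ve+E)\bigl(\zeta\ln N+\ve\ln^2N\bigr)+1/N .
\]
By (\ref{zeta1}), $\zeta\ln N\le2I/K$. For large $K$ and $N_0$ the multiple of
$E$ on the right can therefore be absorbed, and
\begin{equation}
E\lesssim\ve\zeta\ln N+\ve^2\ln^2N .\label{E1}
\end{equation}

\paragraph{Step 4. Cancellation of short--wave fluctuations.}
Put $\kappa^2=C(M^2+E)$. By (\ref{m1}) we can choose $C$ so that
$\kappa^2\ge m_1^2,m_2^2$. Note that $\eta\lesssim\kappa\lesssim1$.

Let $\Gamma=(A+\kappa^2)^{-1}$, and take $\cK=-\Gamma\cJ$ in (\ref{MW}). Add
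the inequalities for $f=\cos px$ and $f=\sin px$, and average over $a$. With
$d(k)=A(k+p)-A(k)$, the result is
\begin{equation}
\begin{split}
v^2\Sigma(p)\le{}&\sum_jA_j(p)\bigl(G(e_j)+D(e_j)\bigr)
-\int_kd(k)^2\,\hat\Gamma(k+p)\hat D(k)\\
&+\bigl\langle(U+8\la\vp^2/N-\kappa^2)\,\Phi\bigr\rangle .
\end{split}\label{MW2}
\end{equation}
Here $\Phi=\nu^{-1}\sum_a|(B\chi_a)(x)|^2$, and $B$ is the Fourier multiplier
$d(k)\hat\Gamma(k+p)$. Since $|B|\le16/\kappa^2$, the omitted terms vanish
uniformly in $p$.

By (\ref{CR}), $\hat G,\hat D\ge\hat\Gamma$. Since $\hat\Gamma$ is even,
\[
\int_kd^2\,\hat\Gamma(k+p)\hat\Gamma(k)
=\int_kd\,\bigl[\hat\Gamma(k)-\hat\Gamma(k+p)\bigr]
=2\int_kd\,\hat\Gamma=2\sum_jA_j(p)\Gamma(e_j).
\]
Both $G(e_j)-\Gamma(e_j)$ and $D(e_j)-\Gamma(e_j)$ are at most
$I-I(\kappa^2)\lesssim\kappa$. So the first two terms on the right of
(\ref{MW2}) add up to at most $C\kappa A(p)$.

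For the last term, put $\Phi_*=\int_k|B|^2/A$. The function $\sqrt A$ is
subadditive, so $d^2\le2A(p)[A(k+p)+A(k)]$. Hence
\[
\Phi_*\le2A(p)\int_k\Bigl[\frac{\hat\Gamma(k+p)}{A(k)}+\hat\Gamma(k+p)^2\Bigr]
\lesssim\frac{A(p)}{\kappa}.
\]
To obtain the last bound, use $\hat\Gamma(k+p)\le2\hat\Gamma(k)$ where
$A(k)\le\kappa^2$, and $1/A(k)\le2\hat\Gamma(k)$ elsewhere. Then apply the
Schwarz inequality and (\ref{count}).

Let $b_1,b_2$ be the real and imaginary parts of the kernel of $B$ at $x$. Then
$\Phi=Q(b_1,b_1)+Q(b_2,b_2)$. Put
\[
\Theta_B=\Theta(b_1,b_1)+\Theta(b_2,b_2)=(1+\ve)\Phi_*-\Phi .
\]
We have $0\le\av{\Theta_B}\le(\ve+\zeta)\Phi_*$ and $\av{\Theta_x}\ge0$. By
Lemma~\ref{theta},
\[
\Cov(Q_x,\Phi)=\Cov(\Theta_x,\Theta_B)\le\av{\Theta_x\Theta_B}
\lesssim\eta(\ve+\zeta)\Phi_* .
\]
Now $U=4\la(\nu Q_x/N+\vp^2/N-r)$ and $\av U\le m_2^2\le\kappa^2$. By
(\ref{GD}), $\av{\vp^4}^{1/2}/N\lesssim\kappa^2$ and
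$\av{\Phi^2}^{1/2}\lesssim\Phi_*$. The last term of (\ref{MW2}) is therefore at
most
\[
C\bigl[\kappa^2+\eta(\ve+\zeta)\bigr]\Phi_*\lesssim(\kappa+\zeta)A(p).
\]
We have proved that $v^2\zeta\lesssim\kappa+\zeta$. Since $v^2$ is large,
\begin{equation}
\zeta\lesssim\frac{M+\sqrt E}{v^2}.\label{zeta2}
\end{equation}

Insert (\ref{zeta2}) into (\ref{E1}), and use $M\ge\ve$ and $v^2\ge K\ln N$:
\[
E\lesssim\frac{\ln N}{N}+\ve\sqrt E+\ve^2\ln^2N .
\]
Hence $E\lesssim\ln^3N/N$. This completes the proof of (\ref{goal}), and so of
(a) and (b).

\paragraph{Restoration of symmetry.}
Part (c) is a supplement. It combines the random--walk representation
\cite{BFS} with the chessboard estimate, in the spirit of \cite{Ku}. Here we
fix $H>0$, take $L$ large, and make no assumption on $v$.

Suppose that $\av U\le1/N$ at some $r'\le r$. Then
$\nu D(0)/N\le r'+1/(4\la N)$, and so $m_2^2\le C/N$. By (\ref{CR}) and
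(\ref{count}),
\[
r'\ge\frac{\nu}{N}I(C/N)-\frac CN
\ge I-C'\Bigl(\frac T{\sqrt N}+\frac{\ln N}{N}\Bigr).
\]
This contradicts the hypothesis of (c) if the constant there is large enough.
Therefore $u_*\ge1/N$.

For site--dependent $r_y$, put $\Psi(x;\{r_y\})=\int\vp(x)e^{-S}d\phi$. The
equation of motion for $\vp(x)$ reads
\[
A\Psi+\frac2N\,\frac{\partial\Psi}{\partial r_x}=HZ .
\]
Let $x_\tau$ be the random walk with generator $-A$ started at $x$, and let
$t_y(\tau)$ be its local times. The mean of
$\Psi(x_\tau;\{r-2t_y(\tau)/N\})$ has $\tau$--derivative
$-H\,\mathbb E\,Z(\{r-2t_y(\tau)/N\})$. This mean tends to zero as
$\tau\to\infty$, because $\max_yt_y\ge\tau/|\Lambda|$. By (\ref{chess}),
\[
\av\vp=H\int_0^\infty\mathbb E\,\frac{Z(\{r-2t_y(\tau)/N\})}{Z(r)}\,d\tau
\le H\int_0^\infty e^{-\tau/N}d\tau=HN .
\]
Letting $L\to\infty$ and then $H\to0$ gives $v=0$. The theorem is proved.

\paragraph{Consequences and conclusions.}
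By (a), any jump of $v^2$ as a function of $\mu^2$ is at most $C\ln^3N$. At
$r=r_1$ the exact $v^2$ is also at most $C\ln^3N$, whereas the Hartree--Fock
value (\ref{jump}) grows as $N^{1/3}$. So at fixed $T>0$ and large $N$ the full
theory does not have the first--order transition of the HFA, or one of
comparable strength as proposed in \cite{BS}. The comparison also shows that
the error of the HFA for $v^2/N$ at $r_1$ is exactly of order $N^{-2/3}$.

In the equation of state of \cite{VLK}, the quantity $m_1^2-8\la v^2/N$ is
minus the total contribution of the three--point correlative functions. Part
(b) shows that the exact contribution is $O(\ln^3N/N)$ all the way down to
$v^2=K\ln N$. This range contains the Hartree--Fock end point
$v^2\sim N^{1/3}$, where the iterative corrections diverge.

The estimates are uniform in $T$, so the bare mass can be eliminated. Summing
the zero--temperature lattice propagator over images gives
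$0\le I_T-I_0=T^2/12+O(T^4)$. Applying (a) at $T$ and at $0$, we obtain
\[
v^2(T)=\Bigl(v^2(0)-\frac{NT^2}{12}\Bigr)_++O\bigl(\ln^3N+NT^4\bigr).
\]
Suppose that $\ln^3N\ll v^2(0)\ll N$ in lattice units. Then (a) and (c) locate
the restoration of symmetry at $T_c^2=(1+o(1))\,12v^2(0)/N$. This is the
Kirzhnits--Linde temperature, at any fixed bare coupling.

The results have the following limits. The cutoff is not removed, and the last
formula requires $NT^2\gg\ln^3N$. The constants depend on $\la$ and are not
evaluated, so nothing is claimed for small $N$. The power of the logarithm is
probably not optimal. Finally, the theorem bounds a possible jump of the order
parameter but does not prove that the jump is zero.

\end{document}
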